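# Lower Bounds for Private Spanning Trees and Matchings by Switching Two Edges

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the error of differentially private (DP) optimization on a public graph with $n$ vertices and $m>2n$ edges, whose weights are private under the $\ell_1$ neighboring relation. Imola, Pagh and Retschmeier (2026) proved that releasing a minimum spanning tree or a minimum-weight perfect matching requires worst-case error $\Omega(n\log(m/n)/\varepsilon)$, even under $(\varepsilon,\delta)$-DP with $\delta\le(n/m)^{\Omega(1)}$.

We give one short proof for both problems: plant a random matching and switch two of its edges. The proof uses only group privacy and the fact that feasible solutions are forests of a fixed size. Similar comparisons shorten and strengthen their lower bounds for spanning trees and hierarchical clustering on general topologies.

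## 1 Introduction

The links of a network are often common knowledge, while the traffic on them reflects the behavior of individuals. Sealfon [Sea16] introduced edge-weight differential privacy for this situation and asked how well classical graph problems can be solved under it. For spanning trees and perfect matchings, Imola, Pagh and Retschmeier [IPR26] recently showed that adding Laplace noise to every weight is optimal in the worst case, even among approximate DP algorithms. This paper gives a simpler proof of their lower bound.

**Problem Setting.** An algorithm knows a topology $F=(V,E)$ and receives private weights $w$. It outputs a spanning tree (**MST**), a perfect matching (**MWPM**) or a hierarchical clustering (**HC**). Its error is the cost of the output minus the optimal cost. Section 2 has the definitions.

### 1.1 Our Contributions

Theorem 3.1 recovers the main result of [IPR26], their Theorems 3.1 and 4.2. It uses a single topology, a single weight distribution and a single argument for both MST and MWPM. The topology has exactly $n$ vertices and $m$ edges, and the constants are explicit. The whole proof is in Section 3.1.

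Sections 3.2 and 4 are not needed for that theorem. They treat the remaining privacy lower bounds of [IPR26].

| Problem | Topology | Bound in [IPR26] | This paper |
|---|---|---|---|
| MST, MWPM | Worst-case | $\Omega(n\log(m/n)/\varepsilon)$ | Same bound (Theorem 3.1) |
| MST | Minimum cut $\ge5\log n$ | $\Omega(n/\varepsilon)$ | $\Omega(n\log\log n/\varepsilon)$ (Theorem 3.2) |
| HC | No small balanced cut | $n\phi/(400\varepsilon\Delta)$ | $n\phi/(40\varepsilon\Delta)$ (Theorem 4.1) |

Here $\phi$ is the minimum size of a balanced cut and $\Delta$ is the maximum degree.

**Techniques.** The proof in [IPR26] encodes a vector with independent coordinates into a complete bipartite graph, decodes the output, and applies a re-identification lemma. A direct-sum step then passes from dense to sparse graphs. For matchings, independent coordinates can collide. This calls for a second encoding with dummy vertices and a balls-into-bins estimate proved with McDiarmid's inequality.

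We keep their bipartite blocks and their use of group privacy, but give up independent coordinates. The cheap edges form a random matching, which extends to both a spanning tree and a perfect matching. So there are no collisions, and the optimum is known exactly.

Replacing two planted edges by the other two sides of their 4-cycle preserves the distribution and changes only four weights. A private algorithm that usually outputs the planted pair must therefore often output the crossed pair. But a forest contains few crossed pairs. This bounds the error directly at every density, with no decoder, re-identification lemma, concentration inequality or reduction between instances.

### 1.2 Related Work

**Edge-weight privacy.** Sealfon [Sea16] proved $\Omega(n)$ lower bounds for both problems, using disjoint 4-cycles for MWPM. Part (a) of our Theorem 3.1 is his argument applied to a random 4-cycle. The inequality behind it is folklore; see [HHRRW14]. Hladík and Tětek [HT24] obtained $\Omega(n\log n/\varepsilon)$ for MST under pure DP by a packing argument. Like ours, their weights vanish on a planted solution and are constant elsewhere.

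**Random matchings.** Hu, Nguyen and Rahimian [HNR26] also plant a uniformly random permutation, in a lower bound for matching point sets under metric privacy. Switching edges is a standard tool in the study of random graphs; see, for example, [MW90].

## 2 Preliminaries

**Graph Terminology.** Graphs are simple and undirected. For $S\subseteq E$, write $w(S)=\sum_{e\in S}w_e$. A *feasible solution* is a spanning tree for MST and a perfect matching for MWPM. For MWPM we always assume that $n$ is even. In either problem, all feasible solutions are forests with the same number of edges. We write $\operatorname{err}(\mathcal A)$ for the expected error of $\mathcal A$, taken over the random weights and the algorithm's coins.

**Differential Privacy.** An algorithm $\mathcal A$ is *$(\varepsilon,\delta)$-DP* if, for all $\|w-w'\|_1\le1$ and all sets $Y$ of outputs,
$$\Pr[\mathcal A(w')\in Y]\le e^{\varepsilon}\Pr[\mathcal A(w)\in Y]+\delta. \tag{2.1}$$

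We use group privacy in the following form. If $\|w-w'\|_1\le k$ for an integer $k\ge1$, then
$$\Pr[\mathcal A(w')\in Y]+\frac\delta\varepsilon\ \le\ e^{k\varepsilon}\Big(\Pr[\mathcal A(w)\in Y]+\frac\delta\varepsilon\Big). \tag{2.2}$$
For $k=1$ this follows from (2.1) and $1+\varepsilon\le e^\varepsilon$. For larger $k$, divide the segment from $w$ to $w'$ into $k$ equal steps.

## 3 Private Spanning Trees and Perfect Matchings

### 3.1 Tight Bounds on a Worst-Case Topology

**Theorem 3.1 (Worst-case lower bound for MST and MWPM).** *Let $2n<m\le\binom n2$, $\varepsilon>0$ and $0\le\delta<1$. Put $d=\lceil m/n\rceil$ and $\rho=2/d+\delta/\varepsilon$. There are a connected topology with $n$ vertices and $m$ edges, and a distribution of nonnegative weights, on which every $(\varepsilon,\delta)$-DP algorithm $\mathcal A$ for MST or MWPM satisfies*

$$\text{(a)}\quad \operatorname{err}(\mathcal A)\ge\frac{(1-\delta)\,n}{32(1+e^\varepsilon)},$$

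$$\text{(b)}\quad \operatorname{err}(\mathcal A)\ge\frac{(1-\sqrt\rho)\,n}{128\,\varepsilon}\,\ln\frac1\rho\qquad\text{if }\rho\le e^{-2\varepsilon}.$$

*In particular, for any fixed $\varepsilon,c>0$, all $m>2n$ and all $\delta\le(n/m)^c$,*
$$\operatorname{err}(\mathcal A)=\Omega\big((n/\varepsilon)\ln(m/n)\big).$$

The last bound implies the form $\Omega\big((n/\varepsilon)\min\{\ln(1/\delta),\ln(m/n)\}\big)$ stated in [IPR26]. Appendix A discusses $\varepsilon$ varying with $n$.

**Topology.** Note that $3\le d\le n/2$. Let $t=\lfloor n/(2d)\rfloor\geq 1$ and $N=td\ge n/4$. Start from the path $1,2,\dots,n$ and divide its first $2N$ vertices into $t$ intervals of length $2d$. Within each interval, join every odd vertex to every even vertex. Call the resulting copies of $K_{d,d}$ *blocks*. The number of edges so far is
$$n-1+t(d-1)^2\le n+\tfrac12 n(d-1)<m.$$
Add arbitrary edges until there are exactly $m$.

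**Weights.** Choose a uniformly random perfect matching in each block, independently, and let $M$ be their union. Let $w_M$ be $0$ on $M$ and $k/4$ on all other edges, where the integer $k\ge1$ is chosen below.

Some feasible solution contains $M$. For MST this holds because the topology is connected. For MWPM, pair the leftover vertices along the path. Since all feasible solutions have the same size, the error of a solution $S$ is exactly $\frac k4|M\setminus S|$.

*Proof of Theorem 3.1.* Choose a uniformly random block and a uniformly random pair $P=\{ab,a'b'\}$ of distinct edges of $M$ in it, where $a,a'$ are odd. Define
$$Q=\{ab',a'b\},\qquad M'=(M\setminus P)\cup Q.$$
Let $S=\mathcal A(w_M)$, and put
$$p=\Pr[P\subseteq S],\qquad q=\Pr[Q\subseteq S].$$

*Small error makes $p$ large.* Given $M$ and $S$, each edge of $M$ lies in $P$ with probability $2/N$. Hence $1-p\le\frac2N\,\mathbb E|M\setminus S|$, and
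$$\operatorname{err}(\mathcal A)=\frac k4\,\mathbb E|M\setminus S|\ge\frac{kn}{32}(1-p). \tag{3.1}$$

*Acyclicity makes $q$ small.* The forest $S$ cannot contain the 4-cycle $P\cup Q$. It also has at most $2d-1$ edges in any block. Given $M$, the $\binom d2$ possible pairs $Q$ in a block are disjoint, so $S$ contains at most $d-1$ of them. These two facts give
$$q\le1-p\qquad\text{and}\qquad q\le 2/d. \tag{3.2}$$

*Privacy relates $p$ to $q$.* The pair $(M,P)$ is uniform over its possible values, and $(M,P)\mapsto(M',Q)$ is an involution on those values. Therefore
$$p=\Pr[Q\subseteq\mathcal A(w_{M'})],\qquad\text{while}\qquad q=\Pr[Q\subseteq\mathcal A(w_M)].$$
Moreover, $\|w_M-w_{M'}\|_1=k$. So we can apply privacy to the event "the output contains $Q$" for each fixed $(M,P)$, and then average.

For (a), take $k=1$. By (2.1) and (3.2), $p\le e^\varepsilon(1-p)+\delta$. Thus $1-p\ge(1-\delta)/(1+e^\varepsilon)$, and (3.1) gives (a).

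For (b), take $k=\lfloor\ln(1/\rho)/(2\varepsilon)\rfloor$. By assumption $k\ge1$, so $k\ge\ln(1/\rho)/(4\varepsilon)$. By (2.2) and (3.2), $p\le e^{k\varepsilon}\rho\le\sqrt\rho$, and (3.1) gives (b). When both parts apply, use the $k$ that gives the larger bound.

For the final claim, we may assume $c\le1$, so that $\rho\le(2+1/\varepsilon)(n/m)^c$. Once $m/n$ exceeds a constant $C(\varepsilon,c)$, we have
$$\rho\le(n/m)^{c/2}\le\min\{1/4,\,e^{-2\varepsilon}\},$$
and (b) gives $\operatorname{err}(\mathcal A)\ge\frac{c}{512}\cdot\frac n\varepsilon\ln\frac mn$. For $2<m/n\le C(\varepsilon,c)$, the factor $\ln(m/n)$ is bounded and $\delta\le2^{-c}$, so (a) gives the claim. ∎

### 3.2 Spanning Trees on General Topologies

For MST alone, the planted edges need not be disjoint, and large degrees are enough.

**Theorem 3.2.** *Let $F$ be connected with minimum degree $d\ge48$. Let $0<\varepsilon\le1$ and $\delta\le\varepsilon/d$. There is a weight distribution on which every $(\varepsilon,\delta)$-DP algorithm for MST has expected error $\Omega((n/\varepsilon)\ln d)$, with an absolute constant.*

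*Proof.* Put $\rho=3/d\le1/16$ and $k=\lfloor\ln(1/\rho)/(2\varepsilon)\rfloor\ge1$. Each vertex $v$ independently picks a uniformly random incident edge $e_v$. Let $w$ be $0$ on $H=\{e_v:v\in V\}$ and $k/2$ elsewhere.

The graph $(V,H)$ has no isolated vertex, so it has at most $n/2$ components. Hence some spanning tree contains at least $n/2$ edges of $H$. The error of $S=\mathcal A(w)$ is therefore at least $\frac k2(n/2-|S\cap H|)$.

Replace $e_v$ by an independent copy $e_v'$. The resulting weights $w'$ satisfy $\|w-w'\|_1\le k$, and $e'_v$ is independent of $S$. By (2.2),
$$\Pr[e_v\in S]=\Pr[e'_v\in\mathcal A(w')]\le e^{k\varepsilon}\Big(\frac{\mathbb E\deg_S(v)}{d}+\frac\delta\varepsilon\Big).$$
Summing over $v$ gives $\mathbb E|S\cap H|\le ne^{k\varepsilon}\rho\le n\sqrt\rho\le n/4$. So $\operatorname{err}(\mathcal A)\ge kn/8$. ∎

The minimum degree is at least the minimum cut. For large $n$, Theorem 3.2 therefore improves [IPR26, Corollary 3.4] by a factor $\Omega(\log\log n)$.

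## 4 Private Hierarchical Clustering

A hierarchical clustering is a rooted tree $T$ with leaf set $V$. For an edge $e$, let $f_e(T)\in[0,1]$ be the fraction of leaves below the lowest common ancestor of its endpoints. For nonnegative weights, Dasgupta's cost [Das16] is $n\sum_ew_ef_e(T)$. We may assume that outputs are binary, since refining a tree is post-processing and does not increase its cost.

Let $\Delta$ be the maximum degree of $F$. Let $\phi$ be the minimum number of edges in a cut whose sides both have at least $n/3$ vertices. The next theorem implies [IPR26, Corollary 5.3]. It uses their idea of sparse random weights, but compares inputs one edge at a time.

**Theorem 4.1.** *Suppose $\phi\ge100\Delta>0$, $0<\varepsilon\le1$ and $\delta\le0.01\varepsilon/m$. There is a weight distribution on which every $(\varepsilon,\delta)$-DP algorithm for HC has expected error at least $n\phi/(40\varepsilon\Delta)$.*

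*Proof.* Independently give each edge weight $k=\lceil1/\varepsilon\rceil$ with probability $\theta=1/(2\Delta)$, and weight $0$ otherwise. Call the edges of weight $k$ *heavy*.

*The optimum is small.* Take a tree that first separates the components of the heavy subgraph. A heavy edge then costs at most $k$ times the size of its component. Counting simple paths that start at either endpoint and avoid the edge itself, this size has conditional expectation at most $2\sum_{j\ge0}(\Delta\theta)^j=4$. So the expected optimum is at most $4k\theta m\le kn$.

*The output is expensive.* In any binary tree $T$, descend from the root to a larger child until the cluster has at most $2n/3$ leaves. This cluster has more than $n/3$ leaves, so at least $\phi$ edges leave it. Each of them has $f_e(T)>2/3$. Hence $\sum_ef_e(T)\ge2\phi/3$.

Now let $T=\mathcal A(w)$. Setting $w_e$ to $k$ moves $w$ by at most $k$, and $k\varepsilon\le2$. Integrating (2.2) over the level sets of $f_e$ gives
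$$\mathbb E[f_e(T)\mid w_e=k]\ge e^{-2}\,\mathbb Ef_e(T)-\delta/\varepsilon.$$
The expected cost of $T$ is therefore at least
$$nk\theta\Big(\frac{2\phi}{3e^2}-\frac{m\delta}\varepsilon\Big)\ge\frac{nk}{2\Delta}(0.09\phi-0.01)\ge0.04\,\frac{kn\phi}{\Delta}.$$
Subtracting $kn\le0.01\,kn\phi/\Delta$ and using $k\ge1/\varepsilon$ finishes the proof. ∎

## 5 Conclusion and Future Work

One random switch in a planted matching gives the tight worst-case bound for both private MST and private MWPM. For MST, the logarithmic factor already follows from a large minimum degree. Our matching argument relies on complete bipartite blocks, and it would be interesting to extend it to other topologies by switching along longer alternating cycles.

## A Additional Details on the Dependence on $\varepsilon$

Parts (a) and (b) of Theorem 3.1 are explicit, so they also apply when $\varepsilon$ varies with $n$. For example, suppose $\varepsilon\le1$ and $\delta\le\varepsilon(n/m)^c$ with $0<c\le1$. Then the bound $\Omega((n/\varepsilon)\ln(m/n))$ holds with a constant depending only on $c$:

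- If $m/n$ exceeds a suitable constant $C(c)$, use (b) with $\rho\le3(n/m)^c$.
- Otherwise, if $\varepsilon\ge1/100$, use (a).
- In the remaining case, use (b) with $10\varepsilon$ in place of $\varepsilon$. Then $\rho\le\frac23+\frac1{10}<e^{-1/5}\le e^{-20\varepsilon}$.

The proof in [IPR26] implicitly restricts $\varepsilon$ as well: it takes a weight scale $R>1$ and discards a term proportional to $\delta/\varepsilon$. Some restriction is necessary, because no single constant works for all $\varepsilon\in(0,\infty)$.

To see this, fix $n$, $m$ and $\delta>0$. Let $s_w(S)$ be the error of $S$ rounded up to an integer. The error is a maximum of linear functions of $w$ with coefficients in $\{0,\pm1\}$, so $s_w(S)$ has sensitivity at most $1$. The exponential mechanism [MT07] samples $S$ with probability proportional to $e^{-\gamma s_w(S)/2}$ and is $(\gamma,0)$-DP. On every topology and input, its expected error is at most $2^m\max_{s\ge1}se^{-\gamma s/2}$.

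- With $\gamma=\varepsilon$, this error is $o(1/\varepsilon)$ as $\varepsilon\to\infty$.
- With $\gamma=\delta$, the mechanism is $(0,\delta)$-DP because $1-e^{-\delta}\le\delta$. Its error does not depend on $\varepsilon$, so it is $o(1/\varepsilon)$ as $\varepsilon\to0$.
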